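\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{Question}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\DHam}{\mathfrak{DHam}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
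\newcommand{\rhom}{\operatorname{R\mathcal{H}om}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\id}{\mathrm{id}}

\title{Sheaves without Reeb chords are $\gamma$-limits of Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $N$ be a closed connected manifold. The spectral metric $\gamma$ of \cite{Vi92} turns the set $\LL(T^*N)$ of closed exact Lagrangian branes into a metric space. Its completion $\widehat\LL(T^*N)$, the Humili\`ere completion (see \cite{Hu,Vi22}), contains the differentials of continuous functions and is the source of the Birkhoff attractors of \cite{AHV}. By definition its elements are classes of Cauchy sequences. The quantization $L\mapsto\F_L$ of \cite{Gu,Vi19} gives them a concrete form.

\begin{thm}[\cite{GV}, \cite{AGHIV}]\label{Thm-known}
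The map $L\mapsto \F_L$ extends to an isometric embedding $Q$ of $\widehat\LL(T^*N)$ into $D(N\times\R)$, endowed with the interleaving pseudo-metric. The $\gamma$-support of $L\in\widehat\LL(T^*N)$ is the reduced singular support of $Q(L)$.
\end{thm}

Guillermou and Viterbo ask in \cite[Section 9]{GV} which sheaves have a singular support that comes from an element of the completion. We shall be concerned with the basic form of this question: \emph{what is the image of $Q$?} It was left open in \cite{AGIV}, where a necessary condition is found. The sheaves in the image are \emph{cohomologically chordless}: their Floer cohomology with themselves sees no double point.

In this paper we characterize the image of $Q$ by means of singular supports. We also show that the cohomological condition does not characterize it, because of an arithmetic obstruction.

The singular support of a sheaf $\F$ on $N\times\R$ defines a closed subset $\Lambda(\F)$ of $J^1N=T^*N\times\R$. Let $\cS(N)$ be the class of sheaves which vanish near $t=-\infty$ and whose singular support is, away from the zero section, the cone over a compact subset of $J^1N$. Such a sheaf is equal near $t=+\infty$ to a locally constant complex $\F_+$ on $N$, and we write $\F\in\cS_1(N)$ when $\F_+\simeq k_N$. A \textbf{Reeb chord} of $\F$ is a pair of distinct points of $\Lambda(\F)$ with the same image in $T^*N$. We set
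$$
\ell(\F)=\max\left\{|t-t'| \mid (z,t),(z,t')\in\Lambda(\F)\right\}.
$$
Writing $\K_\varphi$ for the action of a Hamiltonian map on sheaves, we shall prove

\begin{thm}\label{Thm-main}
Let $\F\in\cS(N)$. For every $\varepsilon>0$ there is a compactly supported Hamiltonian map $\varphi$ of $T^*N$ such that
$$
\gamma\left(\F,\K_\varphi(\F_+\boxtimes k_{[0,+\infty[})\right)\leq \ell(\F)+\varepsilon .
$$
\end{thm}

No regularity is assumed. The sheaf need not be constructible, and $\Lambda(\F)$ need not be Legendrian. Let $\cQ(N)$ be the class of $\gamma$-limits of sheaves $\F_L$, that is, of sheaves at distance zero from an element of the image of $Q$.

\begin{cor}\label{Cor-image}
For every $\F\in D_{\tau\geq0}(N\times\R)$ we have
$$
\gamma(\F,\cQ(N))=\inf\left\{\gamma(\F,\G)+\ell(\G)\mid \G\in\cS_1(N)\right\}.
$$
In particular $\F\in\cQ(N)$ if and only if $\F$ is the $\gamma$-limit of a sequence $\F_j\in\cS_1(N)$ with $\lim_j\ell(\F_j)=0$.
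\end{cor}

The sheaves with no chord at all can be listed.

\begin{prop}\label{Prop-graph}
For each $h\in C^0_c(T^*N)$ there is a sheaf $\F_h\in\cS_1(N)$, unique up to distance zero, such that $\Lambda(\F_h)\subset\{t=h(z)\}$. It is the limit of $\K_{\varphi_j}(k_{N\times[0,+\infty[})$ for a sequence $(\varphi_j)_{j\geq1}$ which is Cauchy for the Hofer metric and independent of $k$. We have $\gamma(\F_h,\F_{h'})\leq 2\Vert h-h'\Vert_{C^0}$. Every $\F\in\cS_1(N)$ without Reeb chord is of this form, and the projection of $\Lambda(\F)$ to $T^*N$ is then a $\gamma$-support.
\end{prop}

It is tempting to replace Reeb chords in these statements by the chords that cohomology detects. Below, $T_c$ is the translation by $c$ in the $t$ variable.

\begin{defn}\label{Def-coh}
A sheaf $\F$ has \textbf{no cohomological chord} if, for every locally constant complex $V$ on $N$, the complex $\RHom(\F\otimes V,T_{c*}\F)$ vanishes for $c<0$, and the Tamarkin morphism
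$$\RHom(\F\otimes V,T_{c*}\F)\to\RHom(\F\otimes V,T_{c'*}\F)$$
is an isomorphism for $0<c\leq c'$.
\end{defn}

The first requirement is the condition of \cite{AGIV}. Both hold for the sheaves $\F_L$. For an automorphism $\sigma$ of $k$ we denote by $\F^\sigma=k\otimes_\sigma\F$ the conjugate sheaf.

\begin{thm}\label{Thm-Galois}
\leavevmode
\begin{enumerate}
\item Assume that $\dim N\geq3$ and that $k$ contains a root of unity outside its prime field. Then there is $\F\in\cS_1(N)$ with no cohomological chord such that
$$0<\tfrac12\ell(\F)\leq\gamma(\F,\cQ(N))\leq\ell(\F).$$
Moreover, among the sheaves of $\cS_1(N)$ with no cohomological chord, those of $\cQ(N)$ are nowhere dense.
\item Assume that $\dim N\geq6$ and $k=\overline\Q$. Then there is $\F\in\cS_1(N)$ with no cohomological chord such that $\gamma(\F,\F^\sigma)>0$ for every $\sigma\neq\id$ in $\Gal(\overline\Q/\Q)$.
\end{enumerate}
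\end{thm}

Part (1) applies to $\mathbb C$, to all algebraically closed fields and to all finite fields that are not prime. It shows that Theorem \ref{Thm-main} is optimal up to a factor $2$, even when cohomology detects no chord. By part (2) the absolute Galois group acts faithfully on the sheaves having the Floer cohomology of an embedded Lagrangian, whereas it fixes each point of the Humili\`ere completion.

\begin{rems}\leavevmode
\begin{enumerate}
\item For $\F=\F_L$ with $L$ smooth, Theorem \ref{Thm-main} is due to Arnaud, Humili\`ere and Viterbo \cite{AHV}, and the use of the Liouville flow is their idea. There the Liouville flow moves $L$ by a Hamiltonian isotopy. Here this is no longer true, and we compare the two motions through the singular support of a family of sheaves. Compact sets with a continuous primitive are studied by Charfi and Trifa \cite{CT}, who assume that they are limits of smooth branes. In Proposition \ref{Prop-graph} the approximating Lagrangians are part of the conclusion.
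\item The criterion of Corollary \ref{Cor-image} involves a sequence of sheaves. We do not obtain a purely cohomological criterion. Theorem \ref{Thm-Galois} excludes the natural one over the fields listed above, but we could not decide it over a prime field or in dimensions $1$ and $2$ (see Section \ref{Section-questions}).
\end{enumerate}
\end{rems}

\section{Notation and comments}

\begin{itemize}
\item We fix a field $k$ and write $D(X)$ for the unbounded derived category of sheaves of $k$-vector spaces on $X$. We use the operations and the singular support $SS$ of \cite{KS}. The estimates we need extend to unbounded complexes, since the deformation lemma does (see \cite{RS}). We write $SS^\bullet(\F)$ for $SS(\F)$ minus the zero section.
\item The coordinates on $T^*(N\times\R)$ are $(q,t;\xi,\tau)$, and $D_{\tau\geq0}(N\times\R)$ consists of the $\F$ with $SS(\F)\subset\{\tau\geq0\}$. On $J^1N$ we use the coordinates $(z,t)=(q,p,t)$ and the contact form $\alpha=dt-p\,dq$. We set
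$$\Lambda(\F)=\{(q,p,t)\mid (q,t;-p,1)\in SS(\F)\}.$$
Thus $\Lambda(k_{\{t\geq f(q)\}})$ is the $1$-jet $j^1f$ when $f$ is smooth.
\item A sheaf $\F$ belongs to $\cS(N)$ if $SS^\bullet(\F)\subset\{\tau>0\}$, if $\Lambda(\F)$ is compact, and if $\F$ vanishes for $t\ll0$. Then $\F_+=\F|_{N\times\{t\}}$ for $t\gg0$.
\item For a locally constant complex $V$ on $N$ we set $\E_V=V\boxtimes k_{[0,+\infty[}$, and $\E=\E_{k_N}$. We still write $V$ for its inverse image on $N\times\R$.
\item For $s>0$ we set $m_s(q,t)=(q,st)$. Then $\Lambda(m_{s*}\F)$ is the image of $\Lambda(\F)$ by $(q,p,t)\mapsto(q,sp,st)$.
\end{itemize}

\section{Reminders on the $\gamma$-metric and on quantization}

On $D_{\tau\geq0}(N\times\R)$ we have the Tamarkin morphisms $\tau_c\colon\F\to T_{c*}\F$ for $c\geq0$. The distance $\gamma(\F,\G)$, denoted $\gamma_\tau$ in \cite{GV}, is the infimum of $a+b$ over all $a,b\geq0$ for which there exist $u\colon\F\to T_{a*}\G$ and $v\colon\G\to T_{b*}\F$ whose two compositions are $\tau_{a+b}$. The following facts are proved in \cite[Section 6]{GV}. For completeness see also \cite{AI2}.

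\begin{prop}\label{Prop-reminder}
\leavevmode
\begin{enumerate}
\item $\gamma$ is a pseudo-metric, and $\gamma(0,\F)=\inf\{c\geq 0\mid\tau_c(\F)=0\}$.
\item Cauchy sequences converge.
\item If $\F_j$ converges to $\F$, then $SS(\F)\subset\liminf_jSS(\F_j)$.
\end{enumerate}
\end{prop}

By (3), two sheaves at distance zero have the same singular support. A functor commuting with $T_{c*}$ and $\tau_c$ is $1$-Lipschitz. We shall use this for the restriction to $S\times\R$, where $S\subset N$ is a closed submanifold, for the direct image by $S\times\R\to\R$, for the tensor product with a local system, and for the extension of scalars.

For a closed exact Lagrangian $L$ with a primitive, $\F_L$ is the unique simple sheaf in $\cS_1(N)$ such that $\Lambda(\F_L)$ is the Legendrian lift of $L$ (see \cite{Gu,Vi19}). This normalization fixes the grading of $L$. Clearly $\ell(\F_L)=0$.

Let $M$ be a closed manifold and $I$ an open interval containing $[0,1]$. A compactly supported Hamiltonian $(H_r)_{r\in I}$ on $T^*M$ defines a flow $\varphi_r$ on $J^1M$ by
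\begin{equation}\label{eq:flow}
\dot q=-\partial_pH,\qquad \dot p=\partial_qH,\qquad \dot t=H-p\cdot\partial_pH .
\end{equation}
This flow preserves $\alpha$, and the value of $\alpha$ on its vector field is $H$. The \emph{movie} of a set $\Lambda\subset J^1M$ is
$$\{(\varphi_r(x),r,H_r(\varphi_r(x)))\mid x\in\Lambda,\ r\in I\}\subset J^1M\times T^*I=J^1(M\times I).$$

\begin{prop}[\cite{GKS}, Theorem 3.7 and Proposition 3.12]\label{Prop-GKS}
For $\G\in\cS(M)$ there is a unique $\widetilde\G\in D(M\times I\times\R)$ such that $\widetilde\G|_{r=0}\simeq\G$ and $SS^\bullet(\widetilde\G)$ is contained in the cone over the movie of $\Lambda(\G)$. The sheaf $\K_{\varphi_r}(\G)=\widetilde\G|_r$ belongs to $\cS(M)$, equals $\G_+$ near $+\infty$, and satisfies $\Lambda(\K_{\varphi_r}(\G))=\varphi_r(\Lambda(\G))$.
\end{prop}

The functor $\K_\varphi$ is invertible and commutes with $T_{c*}$, with $\tau_c$ and with $\otimes V$ (see \cite{GV,AGIV}). It is therefore an isometry, and it preserves the absence of cohomological chords. Finally $\K_\varphi(\F_L)\simeq\F_{\varphi(L)}$.

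\section{Two estimates for the $\gamma$-metric}

The first estimate is a variant of one used by Asano and Ike in \cite{AI1}. We include the argument because their distance is defined in a slightly different way.

\begin{lem}\label{Lemma-Lip}
Let $a>0$ and $\G\in D(N\times\R_y\times\R_t)$, and denote by $\eta$ the variable dual to $y$. If $SS(\G)\subset\{|\eta|\leq a\tau\}$, then $\gamma(\G|_{y=0},\G|_{y=1})\leq2a$.
\end{lem}

\begin{proof}
The cone $\{|\eta|\leq a\tau\}$ is dual to $\Gamma=\{(y,t)\mid t\geq a|y|\}$. By the microlocal cut-off lemma (\cite[Prop.~5.2.3 and 3.5.4]{KS}), $\G$ is isomorphic to its convolution with $k_\Gamma$. For $v\in\Gamma$ the restriction $k_\Gamma\to k_{\{v\}}$ thus gives a morphism $\tau_v\colon\G\to T_{v*}\G$. These morphisms satisfy $\tau_{v+v'}=T_{v*}(\tau_{v'})\circ\tau_v$, and $\tau_{(0,c)}$ is the Tamarkin morphism.

We restrict $\tau_{(-1,a)}$ to $y=0$ and $\tau_{(1,a)}$ to $y=1$. This gives morphisms $\G|_{y=0}\to T_{a*}\G|_{y=1}$ and $\G|_{y=1}\to T_{a*}\G|_{y=0}$. Both compositions are restrictions of $\tau_{(0,2a)}$.
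\end{proof}

\begin{lem}\label{Lemma-thin}
Let $\F\in\cS(N)$ with $\Lambda(\F)\subset\{|t|\leq R\}$. Then $\gamma(\F,\E_{\F_+})\leq2R$.
\end{lem}

\begin{proof}
We first claim that if $\A,\B\in\cS(N)$ satisfy $\Lambda(\A)\subset\{t<c\}$ and $\Lambda(\B)\subset\{t>c\}$ for some $c$, then the restriction $\Hom(\A,\B)\to\Hom(\A_+,\B_+)$ is bijective. Indeed, the support of $\B$ is contained in $U=N\times\mathopen]c,+\infty[$, and $\A|_U\simeq\pi^{-1}\A_+$, where $\pi\colon U\to N$ is the projection. Hence $\Hom(\A,\B)\simeq\Hom(\A_+,R\pi_*(\B|_U))$. Since $SS(\B)\subset\{\tau\geq0\}$, the microlocal Morse lemma gives $R\pi_*(\B|_U)\simeq\B_+$, and the claim follows.

Let $c>R$. The claim gives morphisms $\F\to T_{c*}\E_{\F_+}$ and $\E_{\F_+}\to T_{c*}\F$ which are the identity near $+\infty$. Their compositions agree with $\tau_{2c}$ near $+\infty$, so they are equal to $\tau_{2c}$ by the claim again.
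\end{proof}

\section{Proof of Theorem \ref{Thm-main}}

\subsection{The Liouville flow is almost Hamiltonian on a sheaf}

Given $h\in C_c^\infty(T^*N)$, we set for $s>0$
$$H_s(q,p)=h(q,p/s),$$
and we denote by $\psi_s$ the flow \eqref{eq:flow} of $H$ from time $s$ to time $1$.

\begin{prop}\label{Prop-key}
Let $a>0$ and $\F\in\cS(N)$, and assume that $|t-h(z)|\leq a$ and $|t|\leq R$ on $\Lambda(\F)$. Then for $0<s<1$ we have
$$\gamma\left(\F,\K_{\psi_s}(\E_{\F_+})\right)\leq 2a+2sR .$$
\end{prop}

\begin{proof}
By Lemma \ref{Lemma-thin} we have $\gamma(m_{s*}\F,\E_{\F_+})\leq2sR$. As $\K_{\psi_s}$ is an isometry, it is enough to prove
\begin{equation}\label{eq:key}
\gamma\left(\K_{\psi_s}(m_{s*}\F),\F\right)\leq2a .
\end{equation}

(i) We put the rescaled sheaves in a single family. Choose a smooth $2$-periodic function $\mu\colon\R\to[s,1]$ with $\mu(0)=s$, $\mu(1)=1$ and $|\mu'|\leq1$. Let $M=N\times\R/2\Z$, and let $\G$ be the inverse image of $\F$ by the submersion $(q,y,t)\mapsto(q,t/\mu(y))$. Then $\G\in\cS(M)$ and $\G|_y=m_{\mu(y)*}\F$. In the coordinates $(q,p,t,y,\eta)$ of $J^1M$, whose contact form is $\alpha-\eta\,dy$, we have
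$$
\Lambda(\G)=\left\{\big(q,\mu(y)p,\mu(y)t,y,\mu'(y)t\big)\mid (q,p,t)\in\Lambda(\F),\ y\in\R/2\Z\right\}.
$$
Since $H_{\mu(y)}(q,\mu(y)p)=h(q,p)$, the hypothesis gives
\begin{equation}\label{eq:eta}
\left|\eta-\mu'(y)H_{\mu(y)}(z)\right|\leq a\qquad\text{on }\Lambda(\G).
\end{equation}

(ii) We now straighten the hypersurface $\eta=\mu'H_\mu$. Consider on $T^*M$ the Hamiltonian
$$\widehat H_r(z,y,\eta)=(1-\mu(y))\,H_{\mu(y)+r(1-\mu(y))}(z)$$
for $r$ near $[0,1]$, and let $\Psi_r$ be its flow on $J^1M$. As $\widehat H_r$ does not depend on $\eta$, this flow preserves $y$. It acts on $(z,t)$ as the flow of $H$ from time $\mu(y)$ to time $\mu(y)+r(1-\mu(y))$. We claim that
\begin{equation}\label{eq:Psi}
\Psi_1(z,t,y,\eta)=\big(\psi_{\mu(y)}(z,t),\ y,\ \eta-\mu'(y)H_{\mu(y)}(z)\big).
\end{equation}
Indeed, the pull-back of $\alpha$ by the map $(x,y)\mapsto(z,t)=\psi_{\mu(y)}^{-1}(x)$ is $\alpha+\mu'(y)H_{\mu(y)}(z)\,dy$. The last component of \eqref{eq:Psi} is thus forced by the invariance of $\alpha-\eta\,dy$.

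We multiply $\widehat H_r$ by a compactly supported function of $\eta$ equal to $1$ on a large interval. This does not change the Hamiltonian or its flow near the trajectory of the compact set $\Lambda(\G)$. Proposition \ref{Prop-GKS} now gives a family $\widetilde\G$, and we set $\G'=\widetilde\G|_{r=1}$. By \eqref{eq:eta} and \eqref{eq:Psi} we have $|\eta|\leq a$ on $\Lambda(\G')$. Lemma \ref{Lemma-Lip}, applied to the lift of $\G'$ to $N\times\R\times\R$, gives
$$\gamma(\G'|_{y=0},\G'|_{y=1})\leq2a .$$

(iii) It remains to identify the two slices. Since $SS^\bullet(\widetilde\G)\subset\{\tau>0\}$, the hypersurface $\{y=y_0\}$ is non-characteristic for $\widetilde\G$. By \cite[Prop.~5.4.13]{KS}, the set $SS^\bullet(\widetilde\G|_{y=y_0})$ is contained in the cone over the movie of $\Lambda(\G|_{y_0})$ for the Hamiltonian $\widehat H_r(\cdot,y_0)$. The uniqueness in Proposition \ref{Prop-GKS} then gives
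$$\G'|_{y=y_0}\simeq\K_{\psi_{\mu(y_0)}}(m_{\mu(y_0)*}\F).$$
This is $\K_{\psi_s}(m_{s*}\F)$ for $y_0=0$ and $\F$ for $y_0=1$, which proves \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-main}]
Set $a=\ell(\F)/2+\varepsilon/4$. For each $z\in T^*N$ the fibre of $\Lambda(\F)$ over $z$ lies in an interval of length $\ell(\F)$. Let $c_z$ be its centre. Because $\Lambda(\F)$ is compact, $z$ has a neighbourhood over which $|t-c_z|<a$ holds on $\Lambda(\F)$. This condition is convex in $c_z$, so a partition of unity yields $h\in C_c^\infty(T^*N)$ with $|t-h|\leq a$ on $\Lambda(\F)$. We apply Proposition \ref{Prop-key} with $2sR\leq\varepsilon/2$, and take $\varphi=\psi_s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor-image}]
For $\G\in\cS_1(N)$ the theorem gives $\gamma(\G,\cQ(N))\leq\ell(\G)$, since $\K_\varphi(\E)\simeq\F_{\varphi(0_N)}$. This proves one inequality. The other follows by taking $\G=\F_L$.
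\end{proof}

\subsection{Sheaves without Reeb chords}

\begin{proof}[Proof of Proposition \ref{Prop-graph}]
Choose smooth functions $h_j$ converging uniformly to $h$, all supported in one disc bundle $D$, and a sequence $s_j\in\mathopen]0,1[$ tending to $0$. Let $H^j_s(q,p)=h_j(q,p/s)$, and let $\varphi_j$ be its flow from time $s_j$ to time $1$. Extended by $0$ for $s<s_j$, the $H^j$ form a Cauchy sequence for the norm $\int_0^1\Vert H_s\Vert_{C^0}\,ds$. Hence $(\varphi_j)_{j\geq1}$ is Cauchy for the Hofer metric. The sheaves $\K_{\varphi_j}(\E)$ are then Cauchy for $\gamma$, and we let $\F_h$ be a limit.

Since $s\,\partial_sH^j_s=-p\cdot\partial_pH^j_s$, equations \eqref{eq:flow} show that $t-sH^j_s(z)$ is constant along the flow. The flow also preserves $D$. Therefore
$$\Lambda(\K_{\varphi_j}(\E))\subset\left\{(z,t)\mid z\in D,\ |t-h_j(z)|\leq s_j\Vert h_j\Vert_{C^0}\right\}.$$
By Proposition \ref{Prop-reminder} (3), $SS^\bullet(\F_h)$ is contained in the cone over $\{z\in D,\ t=h(z)\}$. In particular $\F_h$ is locally constant for $|t|$ large. It is interleaved with $\E$, and $\tau_c$ is an isomorphism in these two regions, so $\F_h$ is $0$ near $-\infty$ and $k_N$ near $+\infty$. Thus $\F_h\in\cS_1(N)$.

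Let now $\F\in\cS_1(N)$ satisfy $|t-h|\leq a$ on $\Lambda(\F)$, for some $a\geq0$. We apply Proposition \ref{Prop-key} to $h_j$ and $s_j$, and let $j$ go to infinity. We find $\gamma(\F,\F_h)\leq2a$. With $a=0$ this is the uniqueness, and with $\F=\F_{h'}$ it is the Lipschitz bound.

Finally, if $\ell(\F)=0$, the compact set $\Lambda(\F)$ projects injectively to $T^*N$. It is therefore the graph of a continuous function on its projection, and we extend this function to $h\in C^0_c(T^*N)$. Then $\F$ is at distance zero from $Q(L)$, where $L=\lim_j\varphi_j(0_N)$. The two sheaves have the same singular support, and the last assertion follows from Theorem \ref{Thm-known}.
\end{proof}

\begin{rem}
For smooth $h$, the maps $(q,p)\mapsto\psi_{e^{-r}}(q,e^{-r}p)$, $r\geq 0$, are those of the conformally symplectic flow $\dot q=-\partial_ph$, $\dot p=\partial_qh-p$. The projection of $\Lambda(\F_h)$ is then its Birkhoff attractor in the sense of \cite{AHV}. So the sheaves of $\cS_1(N)$ without Reeb chords are exactly the quantized Birkhoff attractors of continuous Hamiltonians.
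\end{rem}

\section{Reeb chords vs cohomological chords}

This section contains the proof of Theorem \ref{Thm-Galois}. We start from the epigraph of a Lipschitz function whose singular support has a sheet of higher rank with non-trivial monodromy. We then lift one eigenspace of the monodromy off this sheet. This creates a circle of Reeb chords whose two ends carry different eigenvalues, so cohomology does not see it. Galois conjugation, on the other hand, changes the eigenspace that was lifted.

\subsection{The contribution of a chord}

We need a local form of the relation between Reeb chords and morphisms of sheaves (compare \cite{Gu,Li}).

\begin{lem}\label{Lemma-jump}
To $\A,\B\in\cS(N)$ and $c\in\R$ one can associate $\Phi_c(\A,\B)\in D(N\times\R)$ with the following properties.
\begin{enumerate}
\item $\Phi_c$ is a $k$-bilinear triangulated functor of each argument. It is local in $\A$ and $T_{c*}\B$, and makes sense for sheaves on an open set with $SS^\bullet\subset\{\tau>0\}$.
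\item The support of $\Phi_c(\A,\B)$ lies in the projection of $\Lambda(\A)\cap T_c\Lambda(\B)$.
\item Let $J$ be an open interval in which the $c$ such that $\Lambda(\A)\cap T_c\Lambda(\B)\neq\emptyset$ form a locally finite set. If $\rsect(N\times\R;\Phi_c(\A,\B))\simeq0$ for these $c$, then $\RHom(\A,T_{c*}\B)\to\RHom(\A,T_{c'*}\B)$ is an isomorphism for all $c\leq c'$ in $J$.
\end{enumerate}
\end{lem}

\begin{proof}
On $N\times\R_t\times\R_u$ consider the maps $e(q,t,u)=(q,t)$ and $d(q,t,u)=(q,t-u)$. We set
$$\cH=\rhom(e^{-1}\A,d^{-1}\B),\qquad \Phi_c(\A,\B)=(\rsect_{\{u\leq c\}}\cH)|_{u=c}.$$
Property (1) is clear.

The non-zero covectors of $SS(e^{-1}\A)$ have the form $(\xi,\tau,0)$. Those of $SS(d^{-1}\B)$ have the form $(\xi',\tau',-\tau')$ with $\tau'>0$. The two sets are disjoint, so by \cite[Prop.~5.4.14]{KS} the covectors of $SS(\cH)$ are of the form $(\xi'-\xi,\tau'-\tau,-\tau')$, where $(\xi,\tau)$ and $(\xi',\tau')$ may now vanish. Such a covector is never a positive multiple of $du$. It is a negative multiple of $du$ only over the projection of $\Lambda(\A)\cap T_u\Lambda(\B)$. This proves (2).

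Let $\cH'$ be the direct image of $\cH$ on $\R_u$. For bounded $u$, the sheaf $\cH$ vanishes for $t\ll0$ and is locally constant for $t\gg0$. So base change and the estimate for a proper direct image both apply. We have $\RHom(\A,T_{c*}\B)\simeq\rsect_{\{c\}}(\R;\cH')[1]$, and the cone of the morphism in (3) is $\rsect_{]c,c']}(\R;\cH')[1]$ (see \cite[Section 5]{GV}, where $u$ has the opposite sign).

On $J$ the sheaf $\cH'$ is locally constant outside a locally finite set. At a point $c$ of this set we have $(\rsect_{\{u\geq c\}}\cH')_c\simeq0$, because $du\notin SS(\cH')$. We also have $(\rsect_{\{u\leq c\}}\cH')_c\simeq\rsect(N\times\R;\Phi_c(\A,\B))\simeq0$. Hence $\cH'$ is constant on $J$, and the cone vanishes.
\end{proof}

\subsection{A Lipschitz function with monodromy}\label{Subsection-function}

Set $n=\dim N$. Let $\lambda\in k$ be an element outside the prime field, of one of the following two types:
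\begin{enumerate}
\item[(a)] $\lambda$ is a root of unity and $n\geq3$;
\item[(b)] $k=\overline\Q$, $\lambda$ is an algebraic unit and $n\geq6$.
\end{enumerate}
We choose a smooth loop $(A_\theta)_{\theta\in S^1}$ of compact domains with smooth boundary in the unit sphere $S^{n-2}\subset\R^{n-1}$, as follows.

In case (a), let $d$ be the order of $\lambda$. We take for $A_\theta$ the union of $d$ small balls centred at the points $e^{i(\theta+2\pi l)/d}$ of a great circle, and we set $j=0$. In case (b), let $d$ be the degree of $\lambda$ and set $j=1$. By Lemma \ref{Lemma-handles} we can take $A_\theta$ homotopy equivalent to a wedge of $d$ circles, with monodromy on $H^1$ equal to the companion matrix of $\lambda$.

In both cases the reduced cohomology of $A_\theta$ is concentrated in degree $j$. It forms a local system $W$ on $S^1$, of rank at least $2$, and $\lambda$ is a simple eigenvalue of its monodromy. We write
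$$W=W_\lambda\oplus W',$$
where $W_\lambda$ has rank one and monodromy $\lambda$, and $\lambda$ is not an eigenvalue on $W'$.

Let $f(\theta,w)$ be a smooth function on $S^1\times S^{n-2}$ such that $A_\theta=\{f(\theta,\cdot)\leq0\}$ and $0$ is a regular value of each $f(\theta,\cdot)$. We extend $f$ to $S^1\times\R^{n-1}$ so that it is positively homogeneous of degree $1$ in $w$. For $w\neq0$ we have $\partial_wf\neq0$: this follows from Euler's formula where $f\neq0$, and from regularity where $f=0$. We fix $\rho>0$ such that
\begin{equation}\label{eq:slope}
|\partial_wf|\geq2\rho\quad\text{for }w\neq0,
\end{equation}
and such that $[0,\rho]$ consists of regular values of each $f(\theta,\cdot)|_{S^{n-2}}$.

On $Y=S^1\times\R^{n-1}\times\R$ we consider
$$\F_0=k_{\{t\geq f\}},\qquad C=\{t\geq\rho|w|\},\qquad S=\{w=0,\ t=0\}.$$
Over $w\neq0$ the set $\Lambda(\F_0)$ is $j^1f$. Since $f$ is locally Lipschitz and $\partial_\theta f=O(|w|)$, the part of $\Lambda(\F_0)$ over $w=0$ is compact and contained in $\{t=0,\ p_\theta=0\}$, and $SS^\bullet(\F_0)\subset\{\tau>0\}$. To see this, smooth $f$ by convolution and use Proposition \ref{Prop-reminder} (3). We denote by $\Sigma$ the circle $\{w=0,\ t=0,\ p=0\}$ of the jet space.

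\begin{lem}\label{Lemma-beta}
There is a morphism $\beta\colon W\otimes k_C[-j-1]\to\F_0$ whose cone $\cP$ satisfies $\Lambda(\cP)\cap\{p=0\}=\emptyset$.
\end{lem}

\begin{proof}
Let $\pi\colon Y\to S^1$ be the projection. We have $R\pi_*\F_0\simeq k_{S^1}$. For $0\leq r\leq\rho$, the set $\{f\leq t<r|w|\}$ is fibrewise homotopy equivalent to $\{f<r\}\cap(S^1\times S^{n-2})$. By the choice of $\rho$, the latter is fibrewise homotopy equivalent to the bundle with fibres $A_\theta$, compatibly with the inclusions as $r$ varies. The triangle of local cohomology, for $r=\rho$ and $r=0$, thus gives
\begin{equation}\label{eq:microstalk}
W[-j-1]\simeq R\pi_*\rsect_C\F_0\xrightarrow{\ \sim\ }R\pi_*\rsect_{\{t\geq0\}}\F_0 .
\end{equation}
We let $\beta$ be the morphism adjoint to the first isomorphism.

All these sheaves are conic in $(w,t)$, so $R\pi_*$ coincides with the restriction to $S$ (\cite[Prop.~3.7.5]{KS}). As $C\subset\{t\geq0\}$, the functor $(\rsect_{\{t\geq0\}}(-))|_S$ sends $\beta$ to the composition \eqref{eq:microstalk}. Therefore $(\rsect_{\{t\geq0\}}\cP)|_S\simeq0$.

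Over $w\neq0$ we have $|p_w|\geq\rho$ on $\Lambda(\cP)\subset\Lambda(\F_0)\cup\Lambda(k_C)$. It follows that $\Lambda(\cP)\cap\{p=0\}\subset\Sigma$. It also follows that, near the covector $(x,dt)$ with $x\in S$, the set $SS(\cP)$ is contained in the conormal bundle of $S$. By \cite[Prop.~6.6.1]{KS}, $\cP$ is microlocally at $(x,dt)$ isomorphic to a constant complex on $S$. The functor $(\rsect_{\{t\geq0\}}(-))_x$ only depends on the microlocal class at $(x,dt)$, and it computes the stalk of this constant complex. So the complex is zero and $(x,dt)\notin SS(\cP)$.
\end{proof}

\subsection{Lifting one eigenspace}\label{Subsection-lift}

Choose a smooth function $b\colon[0,+\infty\mathclose[\to\R$ which is constant near $0$, satisfies $0\leq b'<\rho$ on $[0,1[$, and equals $\rho r$ for $r\geq1$. Then $b(r)>\rho r$ for $r<1$. We set $\delta=b(0)>0$ and
$$Z=\left\{(\theta,w,t)\mid \rho|w|\leq t<b(|w|)\right\}.$$
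This is an open subset of $C$ contained in $\{|w|<1\}$, so we have a morphism $k_Z\to k_C$.

We embed $S^1\times\{|w|\leq3\}$ in a ball of $N$. We multiply $f$ by a smooth function equal to $1$ on $\{|w|\leq2\}$ and supported in $\{|w|<3\}$, and we extend it by zero. We keep the notation $f$ and $\F_0$ for this Lipschitz function on $N$ and the constant sheaf on its epigraph. Thus $\F_0\in\cS_1(N)$. The composition
$$W_\lambda\otimes k_Z[-j-1]\longrightarrow W\otimes k_C[-j-1]\xrightarrow{\ \beta\ }\F_0$$
is defined over $\{|w|<2\}$. Its source has compact support there, so it extends to $N\times\R$. We define $\F$ as its cone, so that we have a distinguished triangle
\begin{equation}\label{eq:F}
\F_0\longrightarrow\F\longrightarrow W_\lambda\otimes k_Z[-j]\xrightarrow{+1}.
\end{equation}

\begin{lem}\label{Lemma-chords}
The sheaf $\F$ belongs to $\cS_1(N)$. Its Reeb chords are those joining $\Sigma$ to $T_\delta\Sigma$, so that $\ell(\F)=\delta$. It has no cohomological chord.
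\end{lem}

\begin{proof}
(i) By \eqref{eq:F} and the triangle $k_Z\to k_C\to k_{\{t\geq b(|w|)\}}\xrightarrow{+1}$, we have $\F\in\cS_1(N)$. Moreover $\Lambda(\F)$ is contained in the union of $\Lambda(\F_0)$ with the parts of $\Lambda(k_C)$ and $j^1b(|w|)$ lying over $\{|w|\leq1\}$.

Over $\{0<|w|<1\}$ these three sets satisfy respectively $|p_w|\geq2\rho$, $|p_w|=\rho$ and $|p_w|<\rho$, so there is no chord there. Over $\{|w|=1\}$ the last two coincide. Outside $\{|w|\leq1\}$ only $j^1f$ remains. Over $\{w=0\}$ the first two sets lie in $\{t=0\}$ and the third is $T_\delta\Sigma$. So the only possible chords join $\Sigma$ to $T_\delta\Sigma$.

(ii) We describe $\F$ at the two ends of these chords. Near $T_\delta S$ the sheaf $\F_0$ is constant and $Z=\{t<\delta\}$. Hence $\F$ is related there to
$$\F^{\rm top}=W_\lambda\otimes k_{\{t\geq\delta\}}[-j-1]$$
by two morphisms with locally constant cones. Near $S$ we have $Z=C$. There the octahedral axiom shows that the morphism
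$$\F^{\rm bot}=W'\otimes k_C[-j-1]\longrightarrow\F$$
induced by $\beta$ has cone $\cP$. With Lemma \ref{Lemma-beta}, this shows in particular that $\Sigma$ and $T_\delta\Sigma$ are contained in $\Lambda(\F)$.

(iii) Let $V$ be a locally constant complex on $N$. We apply Lemma \ref{Lemma-jump} to $\A=\F\otimes V$ and $\B=\F$ on the two components of $\R\setminus\{0\}$. By (i) we only have to consider $c=\pm\delta$.

The sheaf $\Phi_\delta(\F\otimes V,\F)$ is supported on the circle $T_\delta S$. Near this circle we may first replace $\F\otimes V$ by $\F^{\rm top}\otimes V$, because $\Lambda$ is empty for a locally constant sheaf. We may then replace the second argument by $\F^{\rm bot}$, because $\Lambda(\F^{\rm top})\subset\{p=0\}$ is disjoint from $T_\delta\Lambda(\cP)$. Both steps use properties (1) and (2) of Lemma \ref{Lemma-jump}.

The complex $V$ is constant on our ball. Each argument is therefore the external product of a local system on $S^1$, respectively $W_\lambda$ and $W'$, with a sheaf in the variables $(w,t)$. It follows that $\Phi_\delta$ is locally constant along the circle. If $g$ denotes the monodromy of $W'$, the monodromy of $\Phi_\delta$ is induced by the automorphism $\lambda^{-1}g$ of the second argument. Since $\lambda^{-1}g-\id$ is invertible and $\Phi_\delta$ is $k$-linear, the monodromy minus the identity is invertible. Hence $\rsect(N\times\R;\Phi_\delta)\simeq0$.

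For $c=-\delta$ the two ends are exchanged. The monodromy is induced by $\lambda g^{-1}$, and the conclusion is the same. Thus $\RHom(\F\otimes V,T_{c*}\F)$ is constant for $c>0$ and for $c<0$.

(iv) The vanishing for $c\ll0$ is seen as in \cite{AGIV}. Let $\pi$ now be the projection to $N$. For $c\ll0$ we have $T_{c*}\F\simeq\pi^!k_N[-1]$ near the support of $\F$. Hence $\RHom(\F\otimes V,T_{c*}\F)\simeq\RHom(R\pi_!\F\otimes V,k_N)[-1]$. Finally $R\pi_!\F\simeq0$ by \eqref{eq:F}, since the fibres of $\{t\geq f\}$ and of $Z$ are half-open intervals.
\end{proof}

\subsection{Galois conjugation}

An automorphism $\sigma$ of $k$ acts on sheaves by an isometry which preserves singular supports and simplicity. By the uniqueness of the quantization we have $\F_L^\sigma\simeq\F_L$. Consequently, for every sheaf $\G$,
\begin{equation}\label{eq:Galois}
\gamma(\G,\G^\sigma)\leq2\,\gamma(\G,\cQ(N)).
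\end{equation}

\begin{lem}\label{Lemma-conj}
If $\sigma(\lambda)\neq\lambda$, then $\gamma(\F,\F^\sigma)\geq\delta$.
\end{lem}

\begin{proof}
Let $S_0\subset N$ be the circle $\{w=0\}$ and $t\colon S_0\times\R\to\R$ the projection. The functor
$$I(\G)=Rt_*\left(W_\lambda^{-1}\otimes\G|_{S_0\times\R}\right)$$
is $1$-Lipschitz. Restricting \eqref{eq:F} to $S_0\times\R$ gives the triangle
$$k_{S_0\times[0,+\infty[}\longrightarrow\F|_{S_0\times\R}\longrightarrow W_\lambda\boxtimes k_{[0,\delta[}[-j]\xrightarrow{+1}.$$
We have the same triangle for $\F^\sigma$, with $\sigma(\lambda)$ in place of $\lambda$. A non-trivial rank one local system on the circle is acyclic. Since $\lambda\neq1$ and $\sigma(\lambda)\neq\lambda$, we find
$$I(\F)\simeq H^*(S^1;k)\otimes k_{[0,\delta[}[-j],\qquad I(\F^\sigma)\simeq0 .$$
These two sheaves are at distance $\delta$ by Proposition \ref{Prop-reminder} (1).
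\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-Galois}]
(1) We take $\lambda$ of type (a) and the sheaf $\F$ above. By Lemma \ref{Lemma-chords} it has no cohomological chord and $\ell(\F)=\delta$. The upper bound is given by Corollary \ref{Cor-image}. For the lower bound we may extend scalars to an algebraic closure of $k$, since this is $1$-Lipschitz and respects the sheaves $\F_L$. There is then an automorphism $\sigma$ with $\sigma(\lambda)\neq\lambda$. Lemma \ref{Lemma-conj} and \eqref{eq:Galois} give $\gamma(\F,\cQ(N))\geq\delta/2$.

The functors $m_{s*}$ and $\K_\varphi$ are invertible, and they preserve both $\cQ(N)$ and the absence of cohomological chords. So $\K_\varphi(m_{s*}\F)$ has no cohomological chord and is not in $\cQ(N)$. By Lemma \ref{Lemma-thin} it converges to $\K_\varphi(\E)$ as $s$ goes to $0$. By Theorem \ref{Thm-main} the sheaves $\K_\varphi(\E)$ are dense in the closed class $\cQ(N)$. This proves the second assertion.

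(2) Let $(\lambda_i)_{i\geq1}$ be the list of irrational algebraic units. They generate $\overline\Q$, because an algebraic integer $a$ equals $u+u^{-1}$ for a root $u$ of $X^2-aX+1$, and such a root is a unit. Choose disjoint closed balls $B_i\subset N$ converging to a point $x_\infty$ outside them. In $B_i$ we perform the construction for $\lambda_i$, and obtain $f_i$, $Z_i$ and $\delta_i$. By rescaling in the $t$ direction we may assume that $|p|\leq 2^{-i}$ and $|t|\leq2^{-i}$ on $\Lambda(k_{\{t\geq f_i\}})\cup\Lambda(k_{Z_i})$.

The function $f=\sum_if_i$ is Lipschitz. We let $\F$ be the cone of
$$\bigoplus_i W_{\lambda_i}\otimes k_{Z_i}[-2]\longrightarrow k_{\{t\geq f\}} .$$
The singular support of a direct sum lies in the closure of the union of the singular supports (see \cite[Section 3]{GV}). Hence $\F\in\cS_1(N)$, and the part of $\Lambda(\F)$ over $x_\infty$ lies in $\{t=0\}$. The Reeb chords of $\F$ are therefore one circle of chords of length $\delta_i$ over each $B_i$.

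Since $\delta_i$ tends to $0$, the numbers $\pm\delta_i$ are locally finite in $\R\setminus\{0\}$, and each comes from finitely many circles. The proof of Lemma \ref{Lemma-chords} applies to each of these circles and shows that $\F$ has no cohomological chord. Finally, if $\sigma\neq\id$, there is an $i$ with $\sigma(\lambda_i)\neq\lambda_i$. The proof of Lemma \ref{Lemma-conj} only uses the restriction of $\F$ to $B_i\times\R$, and it gives $\gamma(\F,\F^\sigma)\geq\delta_i>0$.
\end{proof}

\section{Questions and comments}\label{Section-questions}

\begin{Question}
Let $k$ be $\Q$ or $\Z/p\Z$. Does every $\F\in\cS_1(N)$ with no cohomological chord belong to $\cQ(N)$? By Corollary \ref{Cor-image} this asks whether long Reeb chords which cancel in cohomology can be removed by a $\gamma$-small change of the sheaf. By Theorem \ref{Thm-Galois}, no construction that works over every field can achieve this. A first case to test is the sheaf of Subsection \ref{Subsection-lift} with $k=\Z/7\Z$ and $\lambda=2$.
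\end{Question}

\begin{Question}
Is the cohomological condition sufficient, over every field, when $\dim N\leq2$? Our example needs a circle with at least two normal directions.
\end{Question}

\begin{Question}
Theorem \ref{Thm-Galois} gives sheaves that are not limits of Lagrangians. For simply connected $N$, is there an invertible kernel on $N\times N\times\R$, microlocally equal to the identity outside a compact set, which is not a $\gamma$-limit of kernels $\K_\varphi$?
\end{Question}

\appendix
\section{Loops of handlebodies}

The following standard fact was used in Subsection \ref{Subsection-function}.

\begin{lem}\label{Lemma-handles}
Let $m\geq4$ and $g\in GL_d(\Z)$. There is a smooth loop of compact domains $A_\theta\subset S^m$, homotopy equivalent to a wedge of $d$ circles, whose monodromy on $H^1(A_0;\Z)=\Z^d$ is $g$.
\end{lem}

\begin{proof}
It is enough to realize every automorphism of $H_1$. Let $A_0\subset S^m$ be a ball with $d$ handles of index $1$, and let $e_1,\dots,e_d$ be the basis of $H_1(A_0;\Z)$ given by their oriented cores. Sliding a handle over another, permuting the handles and reversing a core generate $GL_d(\Z)$. So any basis $e'_1,\dots,e'_d$ is given by the cores of a second handle decomposition of $A_0$ of the same type.

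The two balls are ambient isotopic. The complement of a ball is simply connected, and homotopic systems of disjoint arcs are isotopic in dimension at least $4$. There is therefore an isotopy of $S^m$ which takes the first ball with its labelled oriented cores to the second. By the uniqueness of tubular neighbourhoods we may assume that it ends with a map sending $A_0$ onto itself. This map sends $e_i$ to $e'_i$. After making the isotopy stationary near its two ends, we take for $A_\theta$ the images of $A_0$.
\end{proof}

\end{document}
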